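\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\E}{\operatorname{\mathbb E}}
\newcommand{\vol}{\operatorname{vol}}

\title{Duals of capacity-achieving lattices and codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct lattices that are asymptotically optimal for Gaussian channel
coding, covering, and quantization, and whose duals are optimal for none of
these problems, even after a change of subexponential index. The duals can
miss the Poltyrev limit by any factor below $8/e^2$. For binary linear codes,
we prove that the erasure channels are the only symmetric channels on which
duality interchanges the capacity-achieving codes.
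\end{abstract}

\maketitle

\section{Introduction}

A lattice in $\R^n$ can be used to pack balls, to cover space, to round real
vectors, or to communicate in the presence of Gaussian noise. In high
dimensions, a random lattice does all four of these things well \cite{ELZ}.
Duality preserves the Haar measure on lattices, so the dual of a Haar-random
lattice is just as good, and it is natural to ask whether good behavior always
passes from a lattice to its dual. See \cite{SPLAG}, \cite{Za} for background
on these problems.

The expectation that it should is an old one. Conway and Sloane \cite{CS}
conjectured that the best lattice quantizer in each dimension is the dual of
the densest lattice packing; see also Forney's discussion of coding and
quantizing \cite{F}. Agrell and Eriksson \cite{AE} found numerical evidence
against the exact conjecture in nine and ten dimensions, but such examples
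have no bearing on the limit $n \to \infty$. On the positive side,
transference theorems \cite{B}, \cite{CDLP} relate a lattice to its dual with
a loss of constant factors, and for certain structured ensembles the duals are
known to be good packings \cite{VK}. To our knowledge, it has remained open
whether asymptotic optimality itself is inherited by the dual. We show that it
is not.

To state the result, let $|\Lambda|$ be the covolume of a lattice $\Lambda
\subset \R^n$, let $V(\Lambda)$ be its Voronoi cell, let $\lambda(\Lambda)$ be
its minimal distance, and let $\mu(\Lambda)$ be its covering radius. For
$|\Lambda|=1$, the \emph{normalized second moment} is
\[
G(\Lambda) = \frac1n \int_{V(\Lambda)} |x|^2 \, dx.
\]
If $Z$ is a standard Gaussian vector in $\R^n$, then
\[
P(\Lambda,\sigma) = \Pr\big(\sigma Z \in V(\Lambda)\big)
\]
is the probability of decoding correctly when the noise has variance
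$\sigma^2$. It is a decreasing function of $\sigma$. Set
\[
\sigma_0 = \frac{1}{\sqrt{2\pi e}},
\]
so that a ball of volume $1$ has radius $(1+o(1))\sigma_0\sqrt n$. A sequence
of lattices $\Lambda_n \subset \R^n$ of covolume $1$ is \emph{good for coding}
if $P(\Lambda_n,\sigma) \to 1$ for each $\sigma<\sigma_0$, \emph{good for
covering} if $\mu(\Lambda_n)/\sqrt n \to \sigma_0$, and \emph{good for
quantization} if $G(\Lambda_n) \to \sigma_0^2$. In each case the constant
$\sigma_0$ is the best possible, and for coding it is known as the Poltyrev
limit \cite{P}. For packing, the Minkowski--Hlawka bound corresponds to
$\lambda(\Lambda_n) = (1+o(1))\sigma_0\sqrt n$.

Each of these properties can be spoiled for an uninteresting reason, such as a
single very short or very long basis vector. To rule out examples of that
kind, call two sequences $M_n$ and $M_n'$ of lattices of covolume $1$
\emph{close} if there are scalars $s_n>0$ such that $s_nM_n \cap M_n'$ has
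index $e^{o(n)}$ in both $s_nM_n$ and $M_n'$. Necessarily $s_n \to 1$.

\begin{theorem}\label{thm:main}
For $0<\varepsilon<1/20$, there exist $c>0$ and lattices $\Lambda_n \subset
\R^n$ of covolume $1$ with the following properties. The sequence $\Lambda_n$
is good for coding, covering, and quantization, and $\lambda(\Lambda_n) \ge
(1-\varepsilon)\sigma_0\sqrt n$ for large $n$. If $M_n$ is the sequence of
dual lattices $\Lambda_n^*$, or any sequence close to it, then for all
sufficiently large $n$,
\begin{enumerate}
\item $P(M_n,\sigma) \le e^{-cn}$ whenever $\sigma^2 \ge
    (e^2/8+\varepsilon)\sigma_0^2$,
\item $\mu(M_n)^2/n \ge G(M_n) \ge \sigma_0^2+c$, and
\item $\lambda(M_n) \le \varepsilon\sigma_0\sqrt n$.
\end{enumerate}
\end{theorem}

Thus, the dual of a lattice that attains the Poltyrev limit can fall short of
it by any factor less than
\[
\frac{8}{e^2} = 1.08268\dots
\]
in noise variance. We do not know whether this factor is the worst possible,
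and the constant $c$ that our proof provides is very small. The theorem also
leaves open whether a lattice that meets the Minkowski--Hlawka bound, with no
loss of $\varepsilon$, must have a dual that is good for quantization.

The same question arises for binary linear codes. Every binary memoryless
symmetric channel $W$ is equivalent to one of the following form (see
Chapter~4 of \cite{RU}): for each bit, a number $p \in [0,1/2]$ is drawn
independently from a fixed distribution and revealed to the receiver, and the
bit is flipped with probability $p$. The capacity is $1-\E h(p)$, where $h$ is
the binary entropy function, and $W$ is an \emph{erasure channel} if $p \in
\{0,1/2\}$ almost surely. For a linear code $C \subseteq \F_2^n$, let $H(C,W)$
be the conditional entropy, in bits, of a uniformly random codeword given the
channel output. We say that a sequence of codes with lengths $n \to \infty$
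\emph{achieves capacity} on $W$ if the rates tend to the capacity and $H(C,W)
= o(n)$. By Fano's inequality, the second condition holds whenever the block
error probability tends to zero.

It is well known that duality preserves this property on erasure channels
\cite{AKB}, \cite{KKMPSU}. For other channels, Renes \cite{Re} proved an exact
duality theorem in which the dual code is used on a channel with quantum
outputs. His theorem does not determine how the dual code performs on a
classical channel, and we prove that there is no classical duality beyond the
erasure case.

\begin{theorem}\label{thm:codes}
Let $W$ and $W'$ be binary memoryless symmetric channels with capacities $R$
and $1-R$, where $0<R<1$. The following are equivalent:
\begin{enumerate}
\item a sequence of linear codes achieves capacity on $W$ if and only if the
    dual codes achieve capacity on $W'$;
\item both $W$ and $W'$ are erasure channels.
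\end{enumerate}
When these conditions fail, then after possibly interchanging the two
channels, there are $c>0$ and codes $C$ that achieve capacity on $W$ with
block error probability tending to zero, while $H(C^\perp,W') \ge cn$.
\end{theorem}

For example, we can take $W=W'$ to be the binary symmetric channel of capacity
$1/2$, or the binary-input Gaussian channel of capacity $1/2$. On each of
them, the dual of a capacity-achieving code need not achieve capacity.

The lattices in Theorem~\ref{thm:main} are obtained from a fine cubic lattice
$b^{-1}\Z^n$ in two steps,
\[
b^{-1}\Z^n \supseteq L \subseteq \Lambda,
\]
where $b$ is a large constant. We construct the sublattice $L$ in
Section~\ref{sec:sub} and the superlattice $\Lambda$ in
Section~\ref{sec:super}. Poisson summation shows that $[\Lambda:L]$ need only
be about $\vartheta(2b^2/e)^n$, where
\[
\vartheta(y) = \sum_{m \in \Z} e^{-\pi y m^2}
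\]
is Jacobi's theta function. Consequently $\Lambda^*$ contains a sublattice of
$b\Z^n$ of at most this index. The logarithm of the index is roughly $e^{-2\pi
b^2/e}$ per coordinate, whereas noise of variance $\sigma_0^2$ causes a
decoding error in $b\Z$ with probability roughly $e^{-\pi e b^2/4}$. Since
$e^2<8$, there are too many errors for the sublattice to correct. We make this
argument precise in Section~\ref{sec:proof} and treat codes in
Section~\ref{sec:codes}. The two inequalities that drive the proofs are in
Appendix~\ref{app:ineq}.

Taken separately, the random constructions are standard. We average over lifts
of linear codes as in Loeliger \cite{L}, and we obtain coverings from a second
moment estimate followed by repeated squaring of the uncovered density, as in
Rogers \cite{Ro} and Erez, Litsyn, and Zamir \cite{ELZ}. The use of a theta
function to measure how nearly uniform a periodized Gaussian is comes from
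\cite{B}, \cite{MR}, \cite{LLBS}. What is new is to pass through an
intermediate lattice $L$, in such a way that the dual retains the cubic
structure.

\section{The sublattice}
\label{sec:sub}

Fix $\varepsilon$ as in Theorem~\ref{thm:main}, and let
\[
t = 1-\varepsilon/2 \qquad\text{and}\qquad
\sigma_1^2 = (e^2/8+\varepsilon)\sigma_0^2.
\]
Note that $\sigma_1<\sigma_0$. Write $\tau(s)$ for the probability that a
standard real Gaussian exceeds $s$ in absolute value. By
Lemma~\ref{lemma:theta}, we can fix $b \ge 1$ such that the positive number
$\delta = \log \vartheta(2b^2/e)$ satisfies
\begin{equation}\label{eq:gap}
\delta < \tau\big(b/(2\sigma_1)\big)
\end{equation}
and such that
\begin{equation}\label{eq:small}
t\,\vartheta(t^2b^2/e)<1, \qquad \delta<1/e, \qquad
2\delta b^2<\varepsilon^2\sigma_0^2.
\end{equation}
Through the end of Section~\ref{sec:proof}, all asymptotic notation refers to
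$n \to \infty$ with these parameters fixed, and $n$ is assumed to be large.

Let $X = \sigma_0 Z$. Its density $g$ and the Fourier transform
$\widehat g(\xi) = \int g(x) e^{-2\pi i\langle x,\xi\rangle}\,dx$ are
\[
g(x) = e^{n/2-\pi e|x|^2} \qquad\text{and}\qquad
\widehat g(\xi) = e^{-\pi|\xi|^2/e}.
\]
The random variable $\log g(X) = (n-|Z|^2)/2$ has mean $0$ and variance $n/2$,
and hence $X$ lies in the shell
\[
T = \big\{x \in \R^n : |\log g(x)| \le n^{2/3}\big\}
\]
with probability $1-o(1)$. The outer radius of $T$ is
\[
r = \sigma_0\sqrt{n+2n^{2/3}}.
\]
Because $g \ge e^{-n^{2/3}}$ on the ball $B(r)$ of radius $r$ about the
origin,
\begin{equation}\label{eq:ball}
\vol B(r) \le e^{n^{2/3}}.
\end{equation}

\begin{lemma}\label{lemma:sub}
There is a sublattice $L$ of $b^{-1}\Z^n$ such that
\[
1 \le |L| = e^{\delta n+o(n)}, \qquad \mu(L) \le n^{3/2}, \qquad
\lambda(L) > t\sigma_0\sqrt n,
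\]
and $P(L,\sigma_0) = 1-o(1)$.
\end{lemma}

\begin{proof}
Choose a prime $p$ with $n \le p \le 2n$, and let $j$ be the least integer
such that
\[
p^j \ge b^n e^{\delta n+2n^{2/3}}.
\]
Then $0<j = O(n/\log n)$. Let $A$ be a uniformly random subspace of
codimension $j$ in $\F_p^n$, and set
\[
L = \{b^{-1}m : m \in \Z^n \text{ and } m \bmod p \in A\}.
\]
Its covolume is $p^jb^{-n}$, which has the required size. It contains
$(p/b)\Z^n$, and so $\mu(L) \le p\sqrt n/(2b) \le n^{3/2}$. Each point of
$b^{-1}\Z^n$ outside $(p/b)\Z^n$ belongs to $L$ with probability at most
$p^{-j}$.

If $|x| \le t\sigma_0\sqrt n$, then $g(x/t) \ge 1$. By Poisson summation, the
number of such points in $b^{-1}\Z^n$ is therefore at most
\[
\sum_{x \in b^{-1}\Z^n} g(x/t) = \big(tb\,\vartheta(t^2b^2/e)\big)^n.
\]
No nonzero point of $(p/b)\Z^n$ is this short. Since $p^{-j} \le b^{-n}$, the
first inequality in \eqref{eq:small} shows that $\lambda(L) > t\sigma_0\sqrt
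n$ with probability $1-o(1)$.

Now take $X$ to be independent of $L$. If $X \notin V(L)$, then $|X-x|<|X|$
for some $x \in L$. This can happen with $x \in (p/b)\Z^n$ only if some
coordinate of $X$ exceeds $p/(2b)$ in absolute value, which has probability
$o(1)$. To handle the remaining points, observe that if $X \in T$ and
$|X-x|<|X|$, then $g(X-x) \ge e^{-n^{2/3}}$. A second application of Poisson
summation gives
\[
\E \sum_{x \in b^{-1}\Z^n} g(X-x) = \sum_{x \in b^{-1}\Z^n} (g*g)(x)
= b^n \sum_{\xi \in b\Z^n} \widehat g(\xi)^2 = b^n e^{\delta n}.
\]
It follows that
\[
\Pr\big(X \notin V(L)\big) \le o(1) + p^{-j}\, b^n e^{\delta n+n^{2/3}} = o(1).
\]
By Markov's inequality, some choice of $A$ has both $P(L,\sigma_0) = 1-o(1)$
and $\lambda(L) > t\sigma_0\sqrt n$.
\end{proof}

\section{The superlattice}
\label{sec:super}

The lattice $L$ can be decoded at noise variance $\sigma_0^2$, but its
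covolume is too large by a factor of $e^{\delta n+o(n)}$. We now remove this
factor by adjoining random cosets.

\begin{lemma}\label{lemma:super}
The lattice $L$ from Lemma~\ref{lemma:sub} is contained in a lattice $\Lambda$
such that
\[
|\Lambda| = e^{o(n)}, \qquad \mu(\Lambda) \le (1+o(1))\sigma_0\sqrt n, \qquad
\lambda(\Lambda) > t\sigma_0\sqrt n,
\]
and $P\big(\Lambda,(1-n^{-1/4})\sigma_0\big) = 1-o(1)$.
\end{lemma}

\begin{proof}
Choose a prime $q$ with $n^3 \le q \le 2n^3$. The lattice $q^{-1}L$ has
covering radius at most $\eta = n^{-3/2}$, and the quotient $\Gamma =
q^{-1}L/L$ is an $n$-dimensional vector space over $\F_q$. Let $S \subseteq
\Gamma$ consist of the cosets that meet $B(r+\eta)$.

We first show that $S$ is not too small. The set $V(L) \cap T$ contains $X$
with probability at least $1/2$, and $g \le e^{n^{2/3}}$ on $T$, so this set
has volume at least $e^{-n^{2/3}}/2$. Its image in $\R^n/L$ has the same
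volume. That image is covered by the Voronoi cells of $q^{-1}L$ centered at
the elements of $S$, each of which has volume $q^{-n}|L|$. Thus,
\[
\frac{\#S}{q^n} \ge \alpha, \qquad\text{where}\quad
\alpha = \frac{e^{-n^{2/3}}}{2|L|}.
\]

Let $k$ be the least integer with $\alpha q^k \ge n^2$, and let $\ell = \lceil
2\log_2 n\rceil$. Then $k>0$ and $k+\ell = O(n/\log n)$. Choose a uniformly
random $k$-dimensional subspace $K_0$ of $\Gamma$ and independent, uniformly
random vectors $v_1,\dots,v_\ell \in \Gamma$. Set $K_i = K_{i-1}+\F_q v_i$,
and let $\Lambda$ be the preimage of $K_\ell$ in $q^{-1}L$. The index
$[\Lambda:L]$ lies between $q^k$ and $q^{k+\ell}$, and
\begin{equation}\label{eq:index}
|L| \le q^k \le q^{k+\ell} \le |L|\, e^{O(n^{2/3})}.
\end{equation}
In particular, $|\Lambda| = e^{o(n)}$ for every outcome.

To bound the covering radius, let $U_i$ be the complement of $S+K_i$ in
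$\Gamma$, and let $u_i = \#U_i/q^n$. Choose $z \in \Gamma$ uniformly and
independently of $K_0$, and let $N$ be the number of points of $S$ in $z+K_0$.
A given point lies in $z+K_0$ with probability $q^{k-n}$, and two distinct
points both do with probability at most $q^{2(k-n)}$. Hence the variance of
$N$ is at most its mean, and Chebyshev's inequality gives
\[
\E u_0 = \Pr(N=0) \le \frac{1}{\E N} \le \frac{1}{\alpha q^k} \le \frac{1}{n^2}.
\]
Furthermore, $U_i \subseteq U_{i-1} \cap (U_{i-1}+v_i)$, and so the
conditional expectation of $u_i$ given $K_{i-1}$ is at most $u_{i-1}^2$. By
Markov's inequality, with probability at least $1-(\ell+2)/n$ we have
\[
nu_0 \le \tfrac12 \qquad\text{and}\qquad nu_i \le (nu_{i-1})^2
\quad\text{for } 1 \le i \le \ell.
\]
In that case $u_\ell \le 2^{-2^\ell} \le 2^{-n^2} < q^{-n}$, which forces
$U_\ell$ to be empty. Every point of $q^{-1}L$ is then within distance
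$r+\eta$ of $\Lambda$, and
\[
\mu(\Lambda) \le r+2\eta = (1+o(1))\sigma_0\sqrt n.
\]

It remains to check that the new points do not interfere with packing or
decoding. The distribution of $K_\ell$ is invariant under all linear
automorphisms of $\Gamma$, so each point of $q^{-1}L \setminus L$ belongs to
$\Lambda$ with probability at most $q^{k+\ell-n}$. Let $r' = (1-n^{-1/4})r$. A
ball of radius $r'$, with any center, contains at most $q^n \vol
B(r'+\eta)/|L|$ points of $q^{-1}L$, because their Voronoi cells lie in the
concentric ball of radius $r'+\eta$. By \eqref{eq:ball} and \eqref{eq:index},
the expected number of points of $\Lambda \setminus L$ in this ball is at most
\begin{equation}\label{eq:newpoints}
\frac{q^{k+\ell}}{|L|} \vol B(r'+\eta) \le
\exp\big({-n^{3/4}}+O(n^{2/3})\big) = o(1).
\end{equation}

Since $r' > t\sigma_0\sqrt n$, applying \eqref{eq:newpoints} at the origin
shows that $\lambda(\Lambda) > t\sigma_0\sqrt n$ with probability $1-o(1)$.
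For decoding, let $X' = (1-n^{-1/4})X$, with $X$ independent of $\Lambda$.
With probability $1-o(1)$ we have $X \in V(L) \cap T$, and then $X' \in V(L)$
and $|X'| \le r'$. In this case $X'$ lies in $V(\Lambda)$ unless some point of
$\Lambda \setminus L$ is within distance $r'$ of it. Applying
\eqref{eq:newpoints} at $X'$, we conclude that $\Pr(X' \notin V(\Lambda)) =
o(1)$. By Markov's inequality, there is a choice of $\Lambda$ for which all
the assertions hold at once.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
\label{sec:proof}

Let $\Lambda$ be the lattice from Lemma~\ref{lemma:super}, and let $\Lambda_n
= |\Lambda|^{-1/n}\Lambda$. (For the finitely many small values of $n$, choose
$\Lambda_n$ arbitrarily.) The scaling factor tends to $1$, so the lemma shows
that $\Lambda_n$ is good for coding and covering and that $\lambda(\Lambda_n)
\ge (1-\varepsilon)\sigma_0\sqrt n$ for large $n$.

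For every lattice $M$ of covolume $1$, Jensen's inequality gives
\begin{equation}\label{eq:jensen}
P(M,\sigma_0) = \int_{V(M)} g(x)\,dx \ge \exp \int_{V(M)} \log g(x)\,dx
= \exp\left(-\frac n2\left(\frac{G(M)}{\sigma_0^2}-1\right)\right).
\end{equation}
In particular $G(M) \ge \sigma_0^2$, while $G(M) \le \mu(M)^2/n$ by
definition. Thus $\Lambda_n$ is also good for quantization.

To analyze the dual, we use the following bound.

\begin{lemma}\label{lemma:cube}
Let $a>0$, and let $M$ be a lattice such that $M \cap a\Z^n$ has index $N$ in
$a\Z^n$. Then for all $\sigma>0$,
\[
P(M,\sigma) \le N\Big(1-\tau\big(a/(2\sigma)\big)\Big)^n.
\]
\end{lemma}

\begin{proof}
Let $M' = M \cap a\Z^n$, so that $V(M) \subseteq V(M')$, and let $g_\sigma$ be
the density of $\sigma Z$. For almost every $z$ in the cube $[-a/2,a/2]^n$,
exactly $N$ points of $z+a\Z^n$ lie in $V(M')$. None of them is shorter than
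$z$, and therefore
\[
\int_{V(M')} g_\sigma(x)\,dx \le N\int_{[-a/2,a/2]^n} g_\sigma(z)\,dz,
\]
which is the desired inequality.
\end{proof}

Dualizing the inclusions $b^{-1}\Z^n \supseteq L \subseteq \Lambda$ yields
\[
b\Z^n \subseteq L^* \supseteq \Lambda^*,
\]
and hence
\[
[b\Z^n : \Lambda^* \cap b\Z^n] \le [L^*:\Lambda^*] = [\Lambda:L]
= e^{\delta n+o(n)}.
\]
Let $M_n$ be any sequence close to $\Lambda_n^*$. Passing from $\Lambda^*$ to
$M_n$ changes the scale by a factor of $1+o(1)$ and increases this index by a
factor of at most $e^{o(n)}$. In other words, there are $b_n \to b$ such that
\begin{equation}\label{eq:dualindex}
N_n = [b_n\Z^n : M_n \cap b_n\Z^n] \le e^{\delta n+o(n)}.
\end{equation}

Let $\kappa = \tau\big(b/(2\sigma_1)\big)-\delta$, which is positive by
\eqref{eq:gap}. For $\sigma \ge \sigma_1$ and large $n$,
Lemma~\ref{lemma:cube} and \eqref{eq:dualindex} imply that
\[
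P(M_n,\sigma) \le P(M_n,\sigma_1) \le e^{-\kappa n+o(n)} \le e^{-\kappa n/2}.
\]
Because $\sigma_1<\sigma_0$, we can take $\sigma=\sigma_0$ and compare with
\eqref{eq:jensen}, to obtain
\[
G(M_n) \ge (1+\kappa)\sigma_0^2.
\]
This proves the first two assertions about $M_n$, with $c = \kappa\sigma_0^2 <
\kappa/2$.

For the third, let $w = \lceil \delta n\rceil$. The number of vectors in
$\{0,b_n\}^n$ with $w$ nonzero coordinates is
\[
\binom nw \ge (n/w)^w = e^{\delta n\log(1/\delta)+o(n)},
\]
which exceeds $N_n$ for large $n$ because $\delta<1/e$. Two of these vectors
must therefore differ by an element of $M_n$. By the last inequality in
\eqref{eq:small},
\[
\lambda(M_n)^2 \le 2wb_n^2 = \big(2\delta b^2+o(1)\big)n \le
\varepsilon^2\sigma_0^2 n,
\]
and Theorem~\ref{thm:main} follows.

\section{Proof of Theorem \ref{thm:codes}}
\label{sec:codes}

For codes, the role of $b^{-1}\Z$ will be played by a fixed code $B$. We begin
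with some properties of $H(C,W)$. Let $p_1,\dots,p_n$ be the crossover
probabilities, let
\[
w(x) = \prod_{i=1}^n p_i^{x_i}(1-p_i)^{1-x_i} \qquad (x \in \F_2^n),
\]
and let $E$ be the error vector, whose conditional distribution given
$p_1,\dots,p_n$ is $w$. By Bayes' rule,
\begin{equation}\label{eq:equiv}
H(C,W) = \E \log_2 \sum_{x \in C} \frac{w(E+x)}{w(E)}.
\end{equation}
Equivalently, $H(C,W)$ is the conditional entropy of $E$ given the coset $E+C$
and $p_1,\dots,p_n$. It is additive under direct sums of codes. If $C
\subseteq C'$, then
\begin{equation}\label{eq:nested}
H(C,W) \le H(C',W) \le H(C,W)+\dim C'-\dim C.
\end{equation}
The first inequality follows from \eqref{eq:equiv}, and the second holds
because specifying $E+C$ given $E+C'$ takes $\dim C'-\dim C$ bits. Finally,
\begin{equation}\label{eq:mutual}
0 \le \dim C-H(C,W) \le nR,
\end{equation}
since the middle term is the mutual information between the input and output.

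For a linear code $B$ of length $m$, define
\[
\Delta(B) = H(B^\perp,W')-H(B,W)+\dim B-mR.
\]
This quantity changes sign if we simultaneously interchange $B$ with
$B^\perp$, $W$ with $W'$, and $R$ with $1-R$.

\begin{lemma}\label{lemma:codes}
Let $B$ be a linear code of length $m$. There are linear codes $C$ of length
$n=km$, with $k \to \infty$, whose rates tend to $R$, whose block error
probabilities on $W$ tend to $0$, and which satisfy
\[
H(C^\perp,W') \ge k\Delta(B)-o(n).
\]
\end{lemma}

\begin{proof}
For large $k$, let
\[
d = \big\lfloor nR-n^{2/3}\big\rfloor \qquad\text{and}\qquad
d' = \max\Big(0, \big\lfloor k\big(\dim B-H(B,W)\big)-n^{2/3}\big\rfloor\Big).
\]
By \eqref{eq:mutual}, we have $d' \le d$ and
\begin{equation}\label{eq:codim}
d-d' = k\big(mR-\dim B+H(B,W)\big)+o(n).
\end{equation}
Choose a uniformly random $d'$-dimensional subspace $A$ of the direct sum
$B^k$, and then a uniformly random $d$-dimensional subspace $C$ of $\F_2^n$
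containing $A$.

Call a nonzero vector $x$ \emph{harmful} if $w(E+x) \ge w(E)$. Maximum
likelihood decoding succeeds unless $C$ contains a harmful vector. The number
of harmful vectors in $B^k$ is at most $\sum_{x \in B^k} w(E+x)/w(E)$. By
\eqref{eq:equiv}, the binary logarithm of this sum is a sum of $k$
independent, identically distributed terms with mean $H(B,W)$. Each term lies
between $0$ and the value of $-\log_2 w(E)$ on the corresponding block, and so
it has finite variance. By Chebyshev's inequality, with probability $1-o(1)$
there are at most
\[
2^{kH(B,W)+n^{2/3}/2}
\]
harmful vectors in $B^k$. The same argument with $\F_2^m$ in place of $B$
shows that with probability $1-o(1)$ there are at most $2^{n(1-R)+n^{2/3}/2}$
harmful vectors in all.

A given nonzero vector in $B^k$ lies in $A$ with probability at most
$2^{d'-k\dim B}$, and with probability $0$ if $d'=0$. A given vector in
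$\F_2^n$ lies in $C \setminus A$ with probability at most $2^{d-n}$. Thus, the
error probability averaged over $A$ and $C$ is at most
\[
o(1)+2\cdot 2^{-n^{2/3}/2} = o(1),
\]
and we fix $A$ and $C$ that do at least as well as the average.

We now have $(B^\perp)^k \subseteq A^\perp \supseteq C^\perp$, where the
second inclusion has codimension $d-d'$. By \eqref{eq:nested},
\[
H(C^\perp,W') \ge H(A^\perp,W')-(d-d') \ge kH(B^\perp,W')-(d-d'),
\]
and the right side is $k\Delta(B)-o(n)$ by \eqref{eq:codim}.
\end{proof}

Suppose that one of the channels, say $W'$, is not an erasure channel. By
Lemma~\ref{lemma:parity}, there is a code $B$ with $\Delta(B) \ne 0$. If
$\Delta(B)>0$, then Lemma~\ref{lemma:codes} produces the codes described in
Theorem~\ref{thm:codes}. If $\Delta(B)<0$, then it does so after we
interchange the channels and replace $B$ with $B^\perp$. In either case,
condition~(1) of the theorem fails.

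The converse is the known duality for erasure channels, whose short proof we
recall. Suppose both channels are erasure channels, and let $J$ be the set of
coordinates erased by $W$. Its complement $J^c$ is distributed like the set
erased by $W'$. If $B_J$ denotes the subcode of $B$ supported on $J$, then
$H(B,W) = \E \dim B_J$, and linear algebra gives
\[
\dim (B^\perp)_{J^c} = \#J^c-\dim B+\dim B_J.
\]
Taking expectations shows that $\Delta(B)=0$ for every code $B$. For any
sequence of codes $C$ with rates tending to $R$, it follows that
$H(C^\perp,W') = H(C,W)+o(n)$, which implies condition~(1). This proves
Theorem~\ref{thm:codes}.

\appendix
\section{Inequalities for the base lattice and the base code}
\label{app:ineq}

Both constructions amplify an inequality about a single fixed object, namely
the lattice $b^{-1}\Z$ or the code $B$. In each case we compare two
exponentially small quantities, so no numerical computation is needed.

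\begin{lemma}\label{lemma:theta}
Inequalities \eqref{eq:gap} and \eqref{eq:small} hold for all sufficiently
large $b$.
\end{lemma}

\begin{proof}
As $b \to \infty$, we have $\vartheta(t^2b^2/e) \to 1$ and
\[
\delta = \log\vartheta(2b^2/e) = (2+o(1))\,e^{-2\pi b^2/e}.
\]
Since $t<1$, these estimates imply \eqref{eq:small}. For \eqref{eq:gap},
integrating the Gaussian density over $s \le |x| \le s+1$ shows that $\tau(s)
\ge \sqrt{2/\pi}\,e^{-(s+1)^2/2}$. Because $1/(8\sigma_1^2) = 2\pi
e/(e^2+8\varepsilon)$, we obtain
\[
\tau\big(b/(2\sigma_1)\big) \ge
\exp\left(-\frac{e^2}{e^2+8\varepsilon}\cdot\frac{2\pi b^2}{e}-O(b)\right),
\]
which exceeds $\delta$ when $b$ is large.
\end{proof}

For codes we use the parity check code and its dual, the repetition code. Let
$p$ and $p'$ be the random crossover probabilities of $W$ and $W'$, and set
\[
\chi = \E\,(1-2p)^2 \qquad\text{and}\qquad \beta = 2\,\E\sqrt{p'(1-p')}.
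\]
Here $\beta$ is the Bhattacharyya parameter of $W'$. Both numbers are positive
because $R>0$.

\begin{lemma}\label{lemma:parity}
Suppose $W'$ is not an erasure channel, and let $B$ be the code of all vectors
of even weight in $\F_2^m$. For all sufficiently large $m$, we have
$\Delta(B)>0$ if $\beta>\chi$, and $\Delta(B)<0$ if $\beta \le \chi$.
\end{lemma}

\begin{proof}
Write $\Delta(B) = H(B^\perp,W')-D$, where $D = H(B,W)-(m-1)+mR$. The coset
$E+B$ records the parity of $E$, which given $p_1,\dots,p_m$ is odd with
probability $(1-y)/2$ for $y = \prod_i (1-2p_i)$. Therefore
\[
H(B,W) = m(1-R)-\E h\big((1-y)/2\big),
\]
and $D$ is the expectation of
\[
1-h\big((1-y)/2\big) = \frac{1}{\log 2}\sum_{j=1}^\infty \frac{y^{2j}}{2j(2j-1)}.
\]
The coefficients of this series are positive and add up to $1$, and $\E y^2 =
\chi^m$. Thus,
\begin{equation}\label{eq:D}
\frac{\chi^m}{2\log 2} \le D \le \chi^m.
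\end{equation}

For the repetition code $B^\perp$, formula \eqref{eq:equiv} becomes
\[
H(B^\perp,W') = \E\log_2(1+\rho_1\cdots\rho_m).
\]
Here the $\rho_i$ are independent copies of a random variable $\rho$ that,
given $p'$, equals $p'/(1-p')$ with probability $1-p'$ and $(1-p')/p'$ with
probability $p'$. Since $\E\sqrt\rho = \beta$, we can define the law of a real
random variable $\xi$ by requiring that
\[
\E F(\xi) = \beta^{-1}\,\E\big(\sqrt\rho\,F(\log\rho)\,\mathbf{1}_{\rho>0}\big)
\]
for all bounded measurable $F$. Given $p'>0$, the two possible outcomes for
$\log\rho$ are opposite and receive the same weight $\sqrt{p'(1-p')}$. It
follows that $\xi$ has mean $0$ and finite variance. The variance is positive,
because $0<p'<1/2$ with positive probability. If $S_m$ is the sum of $m$
independent copies of $\xi$, then
\[
H(B^\perp,W') = \beta^m\,\E\varphi(S_m), \qquad\text{where}\quad
\varphi(s) = e^{-s/2}\log_2(1+e^s).
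\]

The function $\varphi$ is bounded and tends to $0$ at $\pm\infty$, so
$\E\varphi(S_m) \to 0$ by the central limit theorem. On the other hand,
$\varphi(s) \ge e^{-|s|/2}$ and $\E|S_m| = O(\sqrt m)$, so Jensen's inequality
gives $\E\varphi(S_m) \ge e^{-O(\sqrt m)}$. We conclude that
\begin{equation}\label{eq:H}
\beta^m e^{-O(\sqrt m)} \le H(B^\perp,W') = o(\beta^m).
\end{equation}
If $\beta>\chi$, then the lower bound in \eqref{eq:H} eventually exceeds the
upper bound in \eqref{eq:D}. If $\beta \le \chi$, then the upper bound in
\eqref{eq:H} is eventually less than the lower bound in \eqref{eq:D}.
\end{proof}

\end{document}
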